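# Plane sections and removable singularities of meromorphic mappings in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Ivashkovich. If meromorphic maps into a complex space extend from two-dimensional Hartogs figures, then in dimension three they extend outside a thin set, and a point with finite Lelong numbers is removable. The thin set turns out to be countable. One averaging estimate over planes replaces the inductions on blow-ups of the original proof. We also obtain the accompanying example by blowing up a single point.

## 0. Introduction

Complex spaces are reduced and countable at infinity. A meromorphic map $f$ from a connected manifold $D$ to a space $X$ is given by its graph, an irreducible analytic subset of $D\times X$ which is proper and generically one to one over $D$. It is holomorphic outside an analytic set $I(f)$ of codimension at least two. We write $\Delta_\rho$ for the disk of radius $\rho$, put $\Delta=\Delta_1$, and set
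$$H^n(r)=(\Delta_r^{n-1}\times\Delta)\cup(\Delta^{n-1}\times\{1-r<|z_n|<1\}),\qquad 0<r<1.$$

**Definition.** *$X$ has the meromorphic extension property in dimension $n$ if every meromorphic map $H^n(r)\to X$ extends meromorphically to $\Delta^n$.*

Ivashkovich [Iv-1] showed that this property does not pass from dimension two to dimension three.

**Example.** *There is a compact complex threefold $X$ with the following properties.*

*(a) Meromorphic maps into $X$ extend from domains in $\mathbb C^2$ to their envelopes of holomorphy.*

*(b) Some holomorphic map $F:\mathbb B^3\setminus\{0\}\to X$ has no meromorphic extension to the ball.*

His main theorem describes the obstruction. Let $w$ be a Hermitian metric form on $X$, let $\beta=dd^c|z|^2$, and put
$$\Theta((f^*w)^k,s_0)=\limsup_{\varepsilon\to0}\ \varepsilon^{-2(3-k)}\int_{|z-s_0|<\varepsilon}(f^*w)^k\wedge\beta^{3-k}.\tag{0.1}$$
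The integral is taken where $f$ is holomorphic. A *regular modification* is a finite sequence of blow-ups with smooth centres.

**Theorem.** *Let $X$ have the meromorphic extension property in dimension two, and let $f:H^3(r)\to X$ be meromorphic.*

*(i) The map $f$ extends meromorphically to $\Delta^3\setminus S$, where $S$ is closed and at most countable. In particular, for each $\rho<1$ the set $S\cap\bar\Delta^3_\rho$ lies in a product $S_1\times S_2\times S_3$ of compact sets of harmonic measure zero.*

*(ii) Let $s_0\in\Delta^3$, and let $\Theta(f^*w,s_0)$ and $\Theta((f^*w)^2,s_0)$ be finite whichever metric $w$ is used. Then $f$ extends meromorphically to a ball $N$ around $s_0$, and $f\circ\pi$ is holomorphic for some regular modification $\pi:\hat N\to N$. One metric suffices if the values of $f$ near $s_0$ lie in a compact set, for instance if $X$ is compact.*

**Remark.** The statement makes explicit three conventions of the proof in [Iv-1].

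1. That proof shrinks the polydisk to produce the closed sets $S_j$ (Lemma 3.1.3 there).
2. It treats finiteness of (0.1) as independent of the metric, and it places the image in a compact set (§3.2 there).
3. It constructs the modification over a ball around $s_0$.

Without either of the first two conventions the statement printed in [Iv-1] is false; see 1.3.

The proof in [Iv-1] uses pluripotential theory, lower bounds for the Lelong numbers contributed by exceptional divisors, and several nested inductions on blow-ups. None of these is needed here. The Lelong numbers bound the *mean* volume of the graph over planes passing near $s_0$ (Lemma 3.2.1). Both parts of the Theorem then follow from one statement about sequences of graphs of bounded volume (Lemma 2.2.1).

That statement is a form of the continuity principle of Ivashkovich [Iv-2] and Ivashkovich–Silva [I-S, Lemma 3], who derive it from Barlet's theory of cycle spaces [Ba]. We prove it directly and construct no cycle space. Two ideas are borrowed from that theory: Barlet's use of traces of forms to change projections, and the compact operator argument for finite dimension, which goes back to Douady. The use of Stein neighbourhoods in 3.1 comes from [Iv-1, §2.2]. The averaging estimate and the countability of $S$ appear to be new. Criteria based on Bishop's extension theorem, such as [Ne], require in addition a bound for $\int(f^*w)^3$.

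The proof of the Theorem occupies §§2–3 and does not depend on §1.

**Table of contents.**

1. *A threefold obtained by one blow-up.* 1.1. Construction and the nonextendable map. 1.2. Extension in dimension two. 1.3. Limits of the Theorem.
2. *Sequences of meromorphic bidisks.* 2.1. Generalities. 2.2. The continuity principle. 2.3. Change of projection. 2.4. Proof of the continuity principle.
3. *Plane sections.* 3.1. Parallel planes. 3.2. Mean volume of plane sections. 3.3. Proof of the Theorem.

## 1. A threefold obtained by one blow-up

### 1.1. Construction and the nonextendable map

We use Kato's construction [Ka] with a monomial map, as in [I-O-P]. Put
$$\Phi(z)=\tfrac12(z_1z_2,\ z_1z_3,\ z_1).$$
On the closure of the unit ball $\mathbb B=\mathbb B^3$ we have $|\Phi(z)|\le|z|/\sqrt2$. The lift $\sigma(z)=(\Phi(z),[z_2:z_3:1])$ is a chart of the blow-up of $\mathbb C^3$ at $0$. Let $Q$ be the blown-up closed ball with $\sigma(\mathbb B)$ removed. Gluing its two boundary spheres by $\sigma$ gives a compact threefold $X$. A chain of copies $Q_k$, $k\in\mathbb Z$, forms an infinite cyclic cover $\tilde X$.

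Put $M_0=\mathbb B$ and $\sigma_0=\mathrm{id}$. Let $M_{k+1}$ be the blow-up of $M_k$ at $p_k=\sigma_k(0)$, and let $\sigma_{k+1}:\mathbb B\to M_{k+1}$ be the chart lifting $\sigma_k\circ\Phi$. The sets $\Phi^k(\mathbb B)$ shrink to $0$. Hence the increasing union $\bigcup_k(M_k\setminus\{p_k\})$ is the interior of $\bigcup_{k\ge0}Q_k\subset\tilde X$.

In particular $\mathbb B\setminus\{0\}\subset\tilde X$. Let $F$ be its projection to $X$. Every punctured neighbourhood of $0$ contains, up to null sets, infinitely many of the $Q_k$. So the graph of $F$ has infinite volume over it, and (b) follows.

### 1.2. Extension in dimension two

It suffices to treat Hartogs figures. The domain of existence of a meromorphic map into $X$ is then Stein by [D-G], and (a) follows as in [Sh].

Let $f:H^2(r)\to X$ be meromorphic, and shrink the figure slightly. Finitely many point blow-ups make $f$ holomorphic and leave the figure simply connected. So $f$ lifts to $\tilde X$ with relatively compact image. After a deck transformation this image lies in $M_k\setminus\{p_k\}$ for all large $k$.

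Since $M_k$ is a closed submanifold of some $\mathbb B\times\mathbb P^N$, the theorems of Hartogs and Levi give extensions $f_k:\Delta^2\to M_k$. They lie over one holomorphic map $h:\Delta^2\to\mathbb B$. Given $\rho<1$, we must find $k$ with $p_k\notin f_k(\bar\Delta^2_\rho)$.

**Case 1: $h_1h_2h_3\equiv0$.** The image of $f_k$ lies in a hypersurface which, in the chart $\sigma_k$, consists of coordinate planes. In the next chart the strict transforms of $\{z_1=0\}$, $\{z_2=0\}$, $\{z_3=0\}$ are $\{z_2=0\}$, $\{z_3=0\}$, $\emptyset$. So $f_{k+3}$ omits $p_{k+3}$.

**Case 2: $h_1h_2h_3\not\equiv0$.** We adapt the eigenvector argument of [Iv-1, Lemma 1.3.1]. Blow up points until $h_1h_2h_3$ has normal crossings. Locally $h_j=\text{unit}\cdot x^{a_j}y^{b_j}$, so the monomial $h^m$ is a unit for some $m\in\mathbb Z^3\setminus\{0\}$. Finitely many $m$ suffice over $\bar\Delta^2_\rho$.

In the chart $\sigma_k$ the function $z^m$ becomes a constant multiple of $z^{L^km}$, where $Lm=(m_1+m_2+m_3,m_1,m_2)$. The unimodular matrix $L$ has an eigenvalue $\mu>1$ with eigenvector $(\mu^2,\mu,1)$, and two eigenvalues of modulus less than $1$. Thus
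$$L^km=c\mu^k(\mu^2,\mu,1)+o(1).$$
Here $c\ne0$, because $L^km$ is a nonzero integer vector. For large $k$ the three exponents therefore have the same sign, and $z^m$ tends to $0$ or to $\infty$ at $p_k$. Hence $f_k(\bar\Delta^2_\rho)$ omits $p_k$. This proves (a).

### 1.3. Limits of the Theorem

*On the whole polydisk the sets $S_j$ cannot be taken closed.* Let $d_n\ne0$ be dense in $\Delta$. The function $\varphi(\zeta)=\exp\frac{\zeta+1}{\zeta-1}$ takes each value $d_n$ arbitrarily near $1$. So there is a Blaschke product $B$ with simple zeros $b_n$ such that $|b_n|>r$ and $\varphi(b_n)=d_n$. The map
$$F\big(\tfrac13(B(z_2),\ z_1-\varphi(z_2),\ z_3)\big)$$
is holomorphic on $H^3(r)$ and extends to none of the points $(d_n,b_n,0)$. A closed $S_1$ would be all of $\Delta$.

*For a noncompact target, one arbitrary metric is not enough in (ii).* By 1.2, $\tilde X$ has the extension property in dimension two. The inclusion $\mathbb B\setminus\{0\}\to\tilde X$ does not extend. On $Q_k$ any metric $w$ is dominated by a Kähler form of $M_{k+1}$, whose powers push down to closed positive currents. Hence there are $C_k\ge1$ with
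$$\int_{Q_k\cap\{|z|<\varepsilon\}}w^j\wedge\beta^{3-j}\le C_k\varepsilon^{6-2j}\qquad(j=1,2,\ \ \varepsilon\le\tfrac12).$$
Multiply $w$ by a positive function which is at most $2^{-k}/C_k$ on $Q_k$ for $k\ge0$. Both Lelong numbers at $0$ become finite.

## 2. Sequences of meromorphic bidisks

### 2.1. Generalities

Besides the elementary theory of analytic sets we use five classical facts.

**(A)** A sequence of analytic sets of pure dimension two with locally uniformly bounded volumes has a subsequence which converges, in the Hausdorff sense on compact sets, to an analytic set of pure dimension two [Bi].

**(B)** Let $D$ be a connected manifold and let $\Gamma\subset D\times X$ be analytic and proper over $D$. Suppose that over some nonempty open set $\Gamma$ is the graph of a holomorphic map. Then this map extends meromorphically to $D$. Indeed, by Remmert's proper mapping theorem, a component of $\Gamma$ meeting that graph maps onto $D$, and its degree is one.

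**(C)** Let $G=(G_1,\dots,G_N)$ have an isolated zero in $\mathbb C^N$, and let $\psi$ be a holomorphic $N$-form. The Grothendieck residue $\operatorname{Res}[\psi/G]$ has the following properties ([G-H, Ch. 5, §1], [Ts]).

- At a nondegenerate zero it equals $\psi/(dG_1\wedge\dots\wedge dG_N)$.
- If $G_j=h_jG'_j$, then $\operatorname{Res}[h_1\cdots h_N\psi/G]=\operatorname{Res}[\psi/G']$. The right side is $0$ at a point where $G'\neq0$.
- For $\tilde G$ close to $G$, the sum of the residues $\operatorname{Res}[\psi/\tilde G]$ at the nearby zeros is $(2\pi i)^{-N}\int\psi/(\tilde G_1\cdots\tilde G_N)$, taken over a fixed cycle $\{|G_j|=\varepsilon_j\}$. So this sum is holomorphic in any parameters on which $\psi$ and $\tilde G$ depend holomorphically.

**(D)** A closed Stein subspace of a complex space has a Stein neighbourhood [Si].

**(E)** Over a small ball around any point, a meromorphic map from a manifold to a complex space becomes holomorphic after a regular modification. This is the Chow lemma of [Hi] followed by principalization [B-M]. It is used only in the last line of the proof.

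### 2.2. The continuity principle

In this section $X$ is an arbitrary complex space. Volumes in $\Delta^2\times X$ are measured with the product metric.

**Lemma 2.2.1.** *Let $V\subset\mathbb C^m$ be open, let $A=\Delta^2\setminus\bar\Delta^2_\rho$, and let $F:V\times A\to X$ be holomorphic. Let $c_n\to c_\infty$ in $V$, and let $\tau$ be a holomorphic function on $V$ with $\tau(c_n)\ne0$ for all $n$. Suppose that the maps $F(c_n,\cdot)$ extend meromorphically to $\Delta^2$, with values in a fixed compact set and with graphs $\Gamma_n$ of bounded volume.*

*Then there is a holomorphic map $\gamma:\Delta\to V$, with $\gamma(0)=c_\infty$ and $\tau\circ\gamma\not\equiv0$, such that $F(\gamma(\lambda),z)$ extends meromorphically to $\Delta\times\Delta^2$.*

We shall encode $\Gamma_n$ by a point $x_n$ of a Banach space, show that these points lie on a finite-dimensional manifold, and take their Zariski closure there. We pass to subsequences freely.

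By (A), $\Gamma_n$ converges to an analytic set $Z$ of pure dimension two. It is proper over $\Delta^2$, and over $A$ it is the graph of $F(c_\infty,\cdot)$.

A *chart* is an open set $U\Subset\Delta^2\times X$ with a closed embedding $(u,v):U\to\Delta^2\times\Delta^p$, $p\geq1$. We require that the embedding extend to a neighbourhood of $\bar U$, and that $Z\cap\bar U$ avoid $\bar\Delta^2\times\partial\Delta^p$. Every point of $Z$ is the centre of a chart.

For large $n$, the set $\Gamma_n\cap U$ is a branched cover of the $u$-bidisk. Its degree is bounded in terms of the volume, so we may take it to be a constant $k$. Denote the sheets by $v^1(u),\dots,v^k(u)$.

The *trace* of a holomorphic $2$-form $\varphi$ is the sum of $\varphi/(du_1\wedge du_2)$ over the sheets. The *data* $\xi_n(u)$ of $\Gamma_n$ in the chart are the traces of the finitely many forms
$$v^a\,d\zeta\wedge d\zeta',\qquad |a|\le pk,$$
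where $\zeta,\zeta'$ run through the coordinates $u_i,v_j$.

By the Cauchy–Schwarz inequality, $\int_{\Delta^2}|\xi_n|^2\le Ck\operatorname{vol}(\Gamma_n)$. So $\xi_n$ is holomorphic across the branch locus, and we may assume that $\xi_n$ converges locally uniformly.

For a linear form $\ell$ on $\mathbb C^p$ put
$$P_\ell(u,v)=\prod_{i=1}^k\big(\ell(v)-\ell(v^i(u))\big).\tag{2.2.1}$$
By Newton's identities this is a universal polynomial in $v$ and $\xi_n(u)$. The common zero set of all the $P_\ell$ is $\Gamma_n\cap U$. Substituting $\lim\xi_n$ gives polynomials $P^\infty_\ell$, again of the form (2.2.1), whose common zero set is $Z\cap U$.

Fix $\rho<\rho_1<1$, and let $Z_1$ be the compact part of $Z$ over $\bar\Delta^2_{\rho_1}$. Choose finitely many charts $U_\alpha$ whose parts $U'_\alpha=\{u\in\Delta^2_{1/2}\}$ cover $Z_1$. Put
$$x_n=\Big(c_n,\ \big(\xi_n^\alpha|_{\Delta^2_{1/2}}\big)_\alpha\Big)\in E,$$
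where $E$ is the product of $\mathbb C^m$ and finitely many copies of $H^\infty(\Delta^2_{1/2})$. Then $x_n$ converges to a point $x_\infty$. Let $c(x)$ denote the first component of $x\in E$.

**Definition 2.2.1.** A sequence of functions $h_n$ is *tame* at $s^0\in\mathbb C^2$ if there is a function $\Psi$, holomorphic near $(x_\infty,s^0)$, such that $h_n(s)=\Psi(x_n,s)$ for all large $n$ and almost all $s$ in a fixed neighbourhood of $s^0$.

The data $\xi_n^\alpha$ are tame at each point of $\Delta^2_{1/2}$, since one can take for $\Psi$ the evaluation map.

### 2.3. Change of projection

Let $g=(g_1,g_2)$ be holomorphic near $y\in Z$, with $y$ isolated in $Z\cap\{g=g(y)\}$. Let $\varphi$ be a holomorphic $2$-form near $y$. The *local trace* $h_n(s)$ is the sum of $\varphi/(dg_1\wedge dg_2)$ over the points of $\Gamma_n\cap\{g=s\}$ near $y$. For large $n$ it is defined for almost all $s$ near $g(y)$.

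**Lemma 2.3.1.** *If the data in some chart containing $y$ are tame at $u(y)$, then every such local trace is tame at $g(y)$.*

*Proof.* Extend $g$ and $\varphi$ to a neighbourhood of $y$ in $\mathbb C^{2+p}$. The germ $\{g=g(y)\}$ meets $Z$ only at $y$, so it has dimension $p$. At a point outside $Z$ we have $P_\ell^\infty\ne0$ for generic $\ell$. Hence, for generic $\ell_1,\dots,\ell_p$ chosen in turn, the equations $P^\infty_{\ell_j}=0$ cut this germ down to $y$. After a linear change of $v$, which transforms the data linearly, we may assume that $\ell_j=v_j$.

For the sheets of $\Gamma_n$ put $e^i_j=v_j-v^i_j(u)$ and $P_j=\prod_ie^i_j$. Define
$$\omega_n=\sum_{i=1}^k\frac{P_1}{e^i_1}\cdots\frac{P_p}{e^i_p}\ de^i_1\wedge\dots\wedge de^i_p.\tag{2.3.1}$$
The quotient $P_j/e^i_j$ is a polynomial in $v_j$, in $v_j^i$ and in the coefficients of $P_j$, of degree less than $k$ in $v^i_j$. Each nonzero coefficient of $de^i_1\wedge\dots\wedge de^i_p$ is, up to sign, a quotient $d\zeta\wedge d\zeta'/(du_1\wedge du_2)$ on the $i$-th sheet. So the coefficients of $\omega_n$ are universal polynomials in $v$ and $\xi_n(u)$.

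We claim that for almost all $s$
$$h_n(s)=\sum\operatorname{Res}\big[\varphi\wedge\omega_n\big/(g_1-s_1,\ g_2-s_2,\ P_1,\dots,P_p)\big],\tag{2.3.2}$$
where the sum is over the zeros near $y$.

The part of $\{P_1=\dots=P_p=0\}$ over the branch locus has dimension at most one. So for almost all $s$ the zeros lie over unbranched points, and $s$ is a regular value of $g$ on each sheet. By the second property in (C), the $i$-th term of (2.3.1) contributes
$$\operatorname{Res}\big[\varphi\wedge de^i_1\wedge\dots\wedge de^i_p\big/(g_1-s_1,\ g_2-s_2,\ e^i_1,\dots,e^i_p)\big].$$
This equals $\varphi/(dg_1\wedge dg_2)$ at a point of the $i$-th sheet, and $0$ at any other point. This proves (2.3.2).

Now substitute $\xi_n(u)=\Psi(x_n,u)$ in $\omega_n$ and in the $P_j$. By the third property in (C), the right side of (2.3.2) is the value at $(x_n,s)$ of a function holomorphic near $(x_\infty,g(y))$. q.e.d.

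### 2.4. Proof of the continuity principle

*Step 1. The data $\xi^\alpha_n$ are tame at every point $u^0\in\Delta^2$.*

Near $u^0$ they are sums of local traces at the finitely many points $y\in Z\cap U_\alpha$ over $u^0$. If $y\in Z_1$, then $y$ lies in some $U'_{\alpha'}$, and Lemma 2.3.1 applies.

Otherwise $y$ lies over $A$. Take a chart around $y$ in which $u$ is an affine function of $z$ and $v$ is a local embedding of $X$. There $\Gamma_n$ has the single sheet $F(c_n,\cdot)$, whose data are holomorphic in $(c_n,u)$. So Lemma 2.3.1 applies again.

*Step 2. For large $n$ the points $x_n$ lie on a finite-dimensional complex submanifold $M\subset E$ through $x_\infty$.*

Let $\mathbb T$ be the torus $|u_1|=|u_2|=3/4$. Cut it into finitely many pieces so small that Step 1 provides one bounded function $\Psi$ on each. This gives a holomorphic map $\Psi_\alpha$ from a neighbourhood of $x_\infty$ to vector-valued $L^\infty(\mathbb T)$, with $\Psi_\alpha(x_n)=\xi_n^\alpha|_{\mathbb T}$.

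The Cauchy integral $\mathcal K:L^\infty(\mathbb T)\to H^\infty(\Delta^2_{1/2})$ is a compact operator. Therefore the map
$$\Lambda(x)=\big(c(x),\ (\mathcal K\Psi_\alpha(x))_\alpha\big)$$
has compact derivative. It fixes $x_n$ for large $n$, and so it fixes $x_\infty$.

Let $\Pi$ be a projection onto the range of the Fredholm operator $\mathrm{id}-d\Lambda(x_\infty)$. By the implicit function theorem, $M=\{x:\Pi(x-\Lambda(x))=0\}$ is a finite-dimensional manifold near $x_\infty$.

*Step 3. The graphs $\Gamma_n$ fit into an analytic family.*

Among the analytic germs in $(M,x_\infty)$ which contain $x_n$ for infinitely many $n$, choose a minimal one, $W$. Keep only these $n$. By minimality $W$ is irreducible, of dimension $d$ say, and a holomorphic function vanishing at $x_n$ for all large $n$ vanishes on $W$. Applying this for each fixed $u$, we obtain:

$(*)$ *If an analytic germ in $W\times\mathbb C^2$ at $(x_\infty,u^0)$ contains $\{x_n\}\times N$ for all large $n$, where $N$ is a fixed neighbourhood of $u^0$, then it is the whole germ $W\times\mathbb C^2$.*

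Form the polynomials (2.2.1) from the $\alpha$-component of $x\in W$, and let $G_\alpha\subset W\times U'_\alpha$ be their common zero set. Its fibres over $x_n$ and $x_\infty$ are $\Gamma_n\cap U'_\alpha$ and $Z\cap U'_\alpha$.

Fix $y\in Z\cap U'_\alpha$. The germ of $G_\alpha$ at $(x_\infty,y)$ is finite over $W\times\mathbb C^2$, and it maps onto it by $(*)$. So it has dimension $d+2$, and each of its components $G'$ of this dimension maps onto $W\times\mathbb C^2$.

Let $H$ be any analytic germ at $(x_\infty,y)$ which contains $\{x_n\}\times\Gamma_n$ near $y$ for all large $n$. Then $H$ contains the fibres of $G'$ over these $x_n$. By $(*)$, the germ $G'\cap H$ also maps onto $W\times\mathbb C^2$. Hence $G'\subset H$.

We use this twice. Taking $H=G_{\alpha'}$ shows that the $(d+2)$-dimensional parts of $G_\alpha$ and $G_{\alpha'}$ have the same germ at $(x_\infty,y)$ whenever $y\in Z\cap U'_\alpha\cap U'_{\alpha'}$. If $y$ lies over $A$, taking for $H$ the graph of $F(c(x),z)$ shows that this germ is that graph.

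So these parts glue to an analytic set $G$ in a neighbourhood of the compact set $\{x_\infty\}\times Z_1$. Its fibre over $x_\infty$ is contained in $Z$.

*Step 4. End of the proof.*

Let $O$ be a small relatively compact neighbourhood of $Z_1$. The part of $\partial O$ over $\bar\Delta^2_{\rho_1}$ is compact and avoids $Z$. So, after shrinking $W$, it avoids all fibres of $G$. Then $G\cap(W\times O)$ is proper over $W\times\Delta^2_{\rho_1}$. Over a neighbourhood of any point $(x_\infty,z)$ with $z\in A\cap\Delta^2_{\rho_1}$, it is the graph of $F(c(x),z)$.

The function $\tau\circ c$ is not identically zero on the irreducible germ $W$. So there is a holomorphic disk $\tilde\gamma:\Delta\to W$, centred at $x_\infty$, on which it is not identically zero. Pull $G$ back by $\tilde\gamma$ and apply (B). For $\gamma=c\circ\tilde\gamma$ this extends $F(\gamma(\lambda),z)$ to $\Delta\times\Delta^2_{\rho_1}$, and hence to $\Delta\times\Delta^2$. q.e.d.

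## 3. Plane sections

From now on $X$ has the meromorphic extension property in dimension two.

### 3.1. Parallel planes

Let $U\subset\Delta$ be any disk, and put
$$H=(U\times\Delta)\cup(\Delta\times\{1-r<|\zeta_2|<1\}).$$
After a Möbius change of $\zeta_1$ this set contains a standard Hartogs figure. So meromorphic maps $H\to X$ extend to $\Delta^2$.

**Lemma 3.1.1.** *Let $T\subset\mathbb C$ be a disk, let $f:T\times H\to X$ be meromorphic, and let $1-r<\rho<1$. Then $f$ extends meromorphically to $(T\setminus\Sigma)\times\Delta_\rho^2$, where $\Sigma$ is closed in $T$ and at most countable.*

*Proof.* Each restriction $f(t,\cdot)$ extends to a meromorphic map $f_t:\Delta^2\to X$. Let $\Sigma$ be the closed set of points having no neighbourhood $T'$ such that $f$ extends to $T'\times\Delta^2_\rho$. Suppose that $\Sigma$ is uncountable.

Fix $\rho<\rho'<1$. For $t$ in some uncountable set $\Sigma'\subset\Sigma$, the maps $f_t|_{\Delta^2_{\rho'}}$ have values in one compact set and graphs of bounded volume. Only countably many points of $\Sigma'$ are isolated, and only countably many planes $\{t\}\times\mathbb C^2$ contain a curve of $I(f)$. So there is a non-isolated point $t_0\in\Sigma'$ for which
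$$J=I(f_{t_0})\cup\{\zeta:(t_0,\zeta)\in I(f)\}$$
is countable.

Choose $R\in(\rho,\rho')$ so that no point of $J$ has a coordinate of modulus $R$. Let $L$ be the circle $\partial\Delta_R$ together with a segment joining it to a point $a\in U$. Choose the segment so that $L\times\Delta$ avoids $J$.

Then $f_{t_0}$ is holomorphic on a product of plane domains containing $L\times\bar\Delta_R$. By (D), its graph over this product has a Stein neighbourhood. The map $(t,\zeta)\mapsto(\zeta,f(t,\zeta))$ is holomorphic, with values in that neighbourhood, near the compact set
$$\{t_0\}\times\big[(\{a\}\times\bar\Delta_R)\cup(L\times\partial\Delta_R)\big].$$
By the classical Hartogs theorem it extends holomorphically to a neighbourhood of $\{t_0\}\times L\times\bar\Delta_R$. The map $f$ is also holomorphic near $\{t_0\}\times\bar\Delta_R\times\partial\Delta_R$. Thus $F(t,\zeta)=f_t(\zeta)$ is holomorphic near $\{t_0\}\times\partial(\Delta^2_R)$.

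Apply Lemma 2.2.1 on $\Delta^2_R$, with $\tau=t-t_0$ and a sequence in $\Sigma'\setminus\{t_0\}$ tending to $t_0$. The resulting $\gamma$ is nonconstant, so a restriction of it is proper onto a disk $T'\ni t_0$. Push forward by $\gamma$ the graph of the extended map $F(\gamma(\lambda),\zeta)$. By Remmert's theorem and (B), $f$ extends to $T'\times\Delta^2_R$. This contradicts $t_0\in\Sigma$. q.e.d.

### 3.2. Mean volume of plane sections

Write $z=(z_1,z')$. For $a\in\mathbb C^2$ and $t\in\mathbb C$, let $P(a,t)$ be the part of the plane $z_1=a\cdot z'+t$ over $D=\Delta^2_\rho$.

Let $T$ be a continuous positive $(2,2)$-form on an open subset of the ball $|z|<4\rho$, extended by zero. Put
$$v(a,t)=\int_{P(a,t)}T\qquad\text{for }|a|<\eta,\ |t|<\eta,$$
where $0<\eta<\min(1,\rho)$.

**Lemma 3.2.1.** *Suppose that $v(a,0)<\infty$ for all $a$, and that*
$$\int_{|z|<\varepsilon}T\wedge\beta\le C\varepsilon^2\qquad\text{for }\varepsilon\le4\rho.\tag{3.2.1}$$
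*Then $v$ is bounded along some sequence $(a_n,t_n)\to(a_\infty,0)$ with $t_n\ne0$ and $|a_\infty|<\eta$.*

*Proof.* Let $\kappa(z)$ be the density of $T\wedge\beta$. Let $q(z;a)$ be the density of $T\wedge\frac i2\theta\wedge\bar\theta$, where $\theta=dz_1-a\cdot dz'$. All integrals below are with respect to Lebesgue measure. We have
$$v(a,t)=\int_Dq(a\cdot z'+t,z';a)\,dz'.$$
Since $q$ is a nonnegative Hermitian form in $\theta$, with trace proportional to $\kappa$,
$$q(z;a)\le C\kappa(z),\qquad q(z;a)\le2q(z;b)+C|a-b|^2\kappa(z).\tag{3.2.2}$$

By Fatou's lemma $v(\cdot,0)$ is lower semicontinuous. By Baire's theorem it is bounded on some ball $B_2\Subset\{|a|<\eta\}$, of radius $2\delta$. Let $B_1$ be the concentric ball of radius $\delta$.

It suffices to bound the mean of $v$ over $B_1\times\Delta_\varepsilon$ independently of small $\varepsilon$. Split $v=v_1+v_2$ according to whether $|z'|<\varepsilon/\delta$ or $|z'|\ge\varepsilon/\delta$. Constants may depend on $\delta$.

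For the inner part, (3.2.1) and the first inequality of (3.2.2) give
$$\frac1{\pi\varepsilon^2}\int_{|t|<\varepsilon}v_1(a,t)\,dt\le\frac C{\varepsilon^2}\int_{|z|<3\varepsilon/\delta}\kappa\le C.$$

For the outer part fix $|t|<\varepsilon$ and put
$$b=a+t\,\bar z'/|z'|^2.$$
Then $a\cdot z'+t=b\cdot z'$ and $|a-b|\le\varepsilon/|z'|\le\delta$. In other words, each outer point of $P(a,t)$ lies on a nearby plane through the origin. For fixed $z'$ the map $a\mapsto b$ is a translation taking $B_1$ into $B_2$. The second inequality of (3.2.2) therefore gives
$$\int_{B_1}v_2(a,t)\,da\le2\int_{B_2}v(b,0)\,db+C\varepsilon^2\int_{z'\in D,\ |z'|\ge\varepsilon}\frac{dz'}{|z'|^2}\int_{|b|<1}\kappa(b\cdot z',z')\,db.$$

The first term on the right is a finite constant. In the second, substitute $z_1=b\cdot z'$. The integral in $b$ is then at most $\pi|z'|^{-2}\int_{|z_1|<|z'|}\kappa\,dz_1$. By (3.2.1), the second term is at most
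$$C\varepsilon^2\int_{\varepsilon\le|z|<2\rho}\frac{\kappa}{|z|^4}\ \le\ C\varepsilon^2\sum_{j\ge0}\frac{(2^{j+1}\varepsilon)^2}{(2^j\varepsilon)^4}\ \le\ C.$$
q.e.d.

### 3.3. Proof of the Theorem

**(i)** We apply Lemma 3.1.1 four times. Each application shrinks the polydisk by an arbitrarily small amount, which we suppress in the notation.

First take $t=z_2\in\Delta_r$. This extends $f$ to $\Delta\times U\times\Delta$ for some disk $U$.

Now the lemma applies with $t=z_1\in\Delta$, and it extends $f$ to $(\Delta\setminus S_1)\times\Delta^2$. Since $\Delta\setminus S_1$ contains a disk, it also applies with $t=z_2\in\Delta$, and it extends $f$ to $\Delta\times(\Delta\setminus S_2)\times\Delta$.

Finally take $t=z_3$, using a disk in $\Delta\setminus S_1$ and a thin annulus in $\Delta\setminus S_2$ near the boundary circle. This extends $f$ to $\Delta^2\times(\Delta\setminus S_3)$.

The sets $S_j$ are closed and countable. Removing the corresponding planes disconnects no domain, so the extensions agree. Thus on every smaller polydisk $f$ extends outside a closed countable set $S_1\times S_2\times S_3$. Exhausting $\Delta^3$ by a sequence of such polydisks proves (i).

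**(ii)** Move $s_0$ to the origin. Let $\Omega$ be the complement of $S\cup I(f)$. It is open, dense and connected.

*Step 1. The values of $f$ near $0$ lie in a compact set.*

When only one metric is given, this is assumed. Suppose that it fails. Then there are balls $b_n\Subset\Omega$, shrinking to $0$, whose images leave every compact set. As $f$ is nonconstant, $\int_{b_n}f^*w\wedge\beta^2>0$. Multiplying $w$ by a function which is large on each $f(\bar b_n)$ makes all these integrals at least $1$. For the new metric $\Theta(f^*w,0)=\infty$, contrary to the hypothesis.

*Step 2. Choice of planes.*

Put $T=(\beta+f^*w)^2$ on $\Omega$. Finiteness of the two Lelong numbers gives (3.2.1) for small $\rho$.

A generic plane through $0$ contains no curve of $I(f)$, so it meets $S\cup I(f)$ in a countable set. After a unitary change of coordinates this plane is $\{z_1=0\}$. Choose a small $\rho$ with $\{0\}\times\partial D\subset\Omega$, where $D=\Delta^2_\rho$. For small $\eta$ the map
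$$F(a,t,z')=f(a\cdot z'+t,\ z')$$
is holomorphic for $|a|,|t|<\eta$ and $z'$ in a fixed neighbourhood of $\partial D$.

That neighbourhood contains a rescaled figure $H$ whose bidisk contains $\bar D$. So each $F(a,t,\cdot)$ extends meromorphically to a neighbourhood of $\bar D$. The extension agrees with $f$ on $P(a,t)\cap\Omega$, which is connected and of full measure in $P(a,t)$. Hence its values on $D$ lie in the compact set of Step 1, and the volume of its graph is comparable to $v(a,t)$. In particular $v$ is finite.

Lemma 3.2.1 now provides a sequence $(a_n,t_n)$ to which Lemma 2.2.1 applies with $\tau=t$.

*Step 3. Extension.*

We obtain a holomorphic disk $(a(\lambda),t(\lambda))$ with $t(0)=0$ and $t\not\equiv0$. We also obtain a meromorphic map $g:\Delta\times D\to X$ which equals $f\circ\phi$ for $z'$ near $\partial D$, where
$$\phi(\lambda,z')=\big(a(\lambda)\cdot z'+t(\lambda),\ z'\big).$$
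Since each $P(a,t)\cap\Omega$ is connected, $g=f\circ\phi$ on all of $\phi^{-1}(\Omega)$.

The origin is isolated in $\phi^{-1}(0)$. So $\phi$ maps some neighbourhood $N'$ of the origin properly onto a ball $N$. By Remmert's theorem, the image of the graph of $g|_{N'}$ under $\phi\times\mathrm{id}$ is analytic in $N\times X$. It is proper over $N$, and over $N\cap\Omega$ it is the graph of $f$. By (B), $f$ extends meromorphically to $N$.

After shrinking $N$, (E) gives the regular modification $\pi$. q.e.d.
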